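\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bC}{\mathbf C}
\newcommand{\bN}{\mathbf N}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
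\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{Linearity of amalgams over polycyclic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that linearity over the integers is preserved by amalgamation over a virtually polycyclic normal subgroup. For polycyclic factors, this answers a question of Allenby from the Kourovka Notebook. We also determine which amalgams of two finitely generated nilpotent groups over a proper subgroup are linear: they are those in which the amalgamated subgroup is virtually normal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Amalgamating a normal subgroup}

A group is \textbf{linear} if it embeds in $\GL_n(\mathbb K)$ for some $n$ and some field $\mathbb K$, and \textbf{$\ZZ$-linear} if it embeds in $\GL_n(\ZZ)$ for some $n$. The free product of two groups that are linear in the same characteristic is linear, by a theorem of Nisnevich \cite{Nis40}. The corresponding fact over $\ZZ$ is recent, and is due to Danciger, Gu\'eritaud and Kassel \cite{DGK24}.

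For amalgamated products the answer depends on the position of the amalgamated subgroup. Wehrfritz \cite{Weh73} and Shalen \cite{Sha79} found sufficient conditions for linearity, and there are residually finite amalgams of soluble linear groups that are not linear \cite{Weh73,DS05}. Douba and Tsouvalas \cite{DT26} have since proved the linearity of many doubles, notably along intersections with compact groups, and have used superrigidity to produce further non-linear ones. Over the integers, Tsipa \cite[Theorem~6.1]{Tsi25} treats the amalgams of two finitely generated free abelian groups.

Consider now two polycyclic groups $A$ and $B$ with a common normal subgroup $C$. Both factors are $\ZZ$-linear by the Auslander--Swan theorem, and $A*_CB$ is residually finite by a result of Baumslag \cite{Bau63}. In 1982, Allenby asked whether $A*_CB$ is linear \cite[Problem~8.2]{Kou}. The answer was known to be positive for torsion-free nilpotent factors; we are not aware of an earlier solution in general. Our first result shows that only $C$ needs to be polycyclic.

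\begin{thmintro}\label{thm:main}
The amalgam $A*_CB$ is $\ZZ$-linear whenever the following three conditions are met:
\begin{enumerate}
\item $A$ and $B$ are $\ZZ$-linear;
\item $C$ is virtually polycyclic;
\item some finite index subgroup of $C$ is normal in both $A$ and $B$.
\end{enumerate}
\end{thmintro}

\begin{corintro}\label{cor:Allenby}
An amalgam of two virtually polycyclic groups over a common normal subgroup is $\ZZ$-linear.
\end{corintro}

Theorem~\ref{thm:main} extends to finite graphs of groups, see Theorem~\ref{thm:graph}.

One cannot replace $\ZZ$ by $\QQ$ in (1). To see this, let $A$ be P.~Hall's finitely generated group of upper triangular matrices over $\ZZ[1/2]$ with diagonal $(1,2^k,1)$, $k\in\ZZ$. Its centre is $\ZZ[1/2]$. Let $C$ be the subgroup $\ZZ$ of the centre, and let $B=C\times\ZZ$. In every finite quotient of $A*_CB$, the centre of $A$ has the same image as $C$, and therefore commutes with $B$. So $A*_CB$ is not residually finite, and by Mal'cev's theorem it is not linear. Condition (2) is needed as well: the double of a finitely generated free group $F$ along a normal subgroup $C$ is residually finite only if $F/C$ is.

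The main task is to find representations of $A$ and $B$ whose restrictions to $C$ are faithful and isomorphic. We use a sequence $P_0\subseteq P_1\subseteq\cdots$ of $C$-modules, consisting of polynomial functions on a unipotent group attached to $C$. In general $P_k$ extends to neither factor. We show that it does extend after adding suitably many copies of $P_0,\dots,P_{k-1}$. Since this statement is triangular in $k$, the multiplicities on the two sides can be made equal one degree at a time. The use of functions of bounded degree to extend representations is classical, going back to the proofs of Ado's theorem and to Hochschild and Mostow \cite{HM57}. What we need in addition is the exact isomorphism type of the restriction.

\subsection{Amalgams of nilpotent groups}

When the factors are nilpotent, condition (3) is also necessary. This gives a complete description of the linear amalgams in that class.

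\begin{thmintro}\label{thm:nilpotent}
Let $A$ and $B$ be finitely generated nilpotent groups, and let $C$ be a proper subgroup of both. The following assertions are equivalent:
\begin{enumerate}
\item[(i)] $A*_CB$ is linear over some field.
\item[(ii)] $A*_CB$ is $\ZZ$-linear.
\item[(iii)] Some finite index subgroup of $C$ is normal in both $A$ and $B$.
\end{enumerate}
\end{thmintro}

The obstruction behind Theorem~\ref{thm:nilpotent} comes from the trace form, which forces two elements that generate a free subgroup of the amalgam to generate a nilpotent group in every representation. The general plan of finding such extra relations in the Zariski closure is that of Formanek and Procesi \cite{FP92}.

Caprace and Marquis \cite[\S1.1]{CM24} proved that an amalgam of two torsion-free nilpotent groups over a common abelian retract is residually nilpotent. Theorem~\ref{thm:nilpotent} shows that these groups are seldom linear.

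\begin{corintro}\label{cor:retract}
Let $A$ and $B$ be finitely generated torsion-free nilpotent groups, and let $C$ be a proper abelian retract of both. Then the residually nilpotent group $A*_CB$ is linear if and only if $C$ is central in both factors.
\end{corintro}

For example, the group
$$\langle x,y,s \mid [x,[x,y]],\ [y,[x,y]],\ [x,s]\rangle,$$
an amalgam of the integral Heisenberg group with $\ZZ^2$ over $\langle x\rangle$, is residually nilpotent and not linear.

\section{Preliminaries}

\subsection{Algebraic groups}\label{ss:alg}
Until Section~\ref{sec:nilpotent}, algebraic groups are linear, possibly disconnected, and defined over $\QQ$, and morphisms are defined over $\QQ$. We write $\bA^\circ$ for the identity component of $\bA$ and $R_u(\bA)$ for its unipotent radical. A surjective morphism maps unipotent radical onto unipotent radical, and $\dim R_u$ is additive in short exact sequences.

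By a theorem of Mostow \cite{Mos56}, every algebraic group $\bC$ has a \textbf{Levi decomposition} $\bC=R_u(\bC)\rtimes\bT$ over $\QQ$, and any two complements to $R_u(\bC)$ are conjugate under $R_u(\bC)$.

A surjective morphism of algebraic groups with unipotent kernel has a section as a morphism of $\QQ$-varieties. Indeed, the kernel is an iterated extension of additive groups, and principal bundles under the additive group over an affine variety are trivial.

\subsection{Integral representations}\label{ss:int}
A \textbf{lattice} in a finite-dimensional $\QQ$-vector space $V$ is a finitely generated subgroup that spans $V$. A representation on $V$ is \textbf{integral} if it preserves a lattice. Integrality passes to subrepresentations, quotients, duals, finite sums and tensor products. By induction of representations, a group with a $\ZZ$-linear subgroup of finite index is $\ZZ$-linear. We shall use two further facts.
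\begin{enumerate}
\item[(I1)] If $A\leq\GL_n(\ZZ)$ has Zariski closure $\bA$, then every finite-dimensional algebraic representation of $\bA$ over $\QQ$ is integral on $A$ \cite[\S7]{Bor69}.
\item[(I2)] The free product of two $\ZZ$-linear groups is $\ZZ$-linear \cite[Corollary~1.10]{DGK24}.
\end{enumerate}

\begin{lemma}\label{lem:lattice}
Let $G$ be generated by subgroups $A_1,\dots,A_\ell$, and let $V$ be a representation of $G$ that is integral on each $A_i$. If $V$ has a $G$-invariant filtration whose successive quotients are integral representations of $G$, then $V$ is integral on $G$.
\end{lemma}
\begin{proof}
By induction we may assume that the filtration is $0\subseteq V'\subseteq V$. Write $V=V'\oplus V''$ as vector spaces, and choose $G$-invariant lattices $L'\subseteq V'$ and $L''\subseteq V''\cong V/V'$. Each $A_i$ preserves a lattice commensurable with $L=L'\oplus L''$. Hence there is an integer $q\geq1$ with $aL\subseteq q^{-1}L$ for all $a\in A_1\cup\dots\cup A_\ell$. The lattice $q^{-1}L'\oplus L''$ is then preserved by every $A_i$.
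\end{proof}

\subsection{Polycyclic groups}\label{ss:poly}
We write $h(C)$ for the Hirsch length of a virtually polycyclic group $C$. A subgroup has finite index in $C$ if and only if it has the same Hirsch length, and $C$ has a characteristic torsion-free polycyclic subgroup of finite index. The following results can be found in \cite[Chapters~2, 4, 5 and~6]{Seg83}.
\begin{enumerate}
\item[(P1)] Virtually polycyclic groups are $\ZZ$-linear.
\item[(P2)] A virtually soluble subgroup of $\GL_n(\ZZ)$ is virtually polycyclic, and is closed in the congruence topology.
\item[(P3)] A finitely generated group $N$ of unipotent rational matrices has Zariski closure of dimension $h(N)$.
\end{enumerate}

\subsection{Polynomial functions}\label{ss:P}
Let $\bU$ be a unipotent group. We identify it with its Lie algebra $\fu$ by the exponential map. Choose linear coordinates $x_1,\dots,x_e$ on $\fu$ dual to a basis adapted to the lower central series $\fu=\fu_1\supseteq\fu_2\supseteq\cdots$. Give $x_i$ the weight $w$ if the corresponding basis vector lies in $\fu_w\setminus\fu_{w+1}$. Let $P_k\subseteq\QQ[\bU]$ be the space of polynomials of weighted degree at most $k$. Thus $P_{-1}=0$ and $P_0=\QQ$.

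Each $P_k$ is finite-dimensional and invariant under the automorphisms of $\bU$. By the Baker--Campbell--Hausdorff formula, if $x_i$ has weight $w$, then $x_i(uv)$ has total weighted degree at most $w$ in $(u,v)$. Hence for every $f\in P_k$,
\begin{equation}\label{eq:coproduct}
\big((u,v)\mapsto f(uv)-f(u)\big)\ \in\ \sum_{i=1}^kP_{k-i}\otimes P_i .
\end{equation}

If $\bC=\bU\rtimes\bT$ is a Levi decomposition, then $\bC$ acts on $\bU\cong\bC/\bT$ by
\begin{equation}\label{eq:affine}
(vt)\cdot u=v\,tut^{-1}\qquad(u,v\in\bU,\ t\in\bT).
\end{equation}
This action preserves each $P_k$. We call the resulting $\bC$-modules \textbf{standard}. They should be distinguished from the modules given by the conjugation action on $\bU$, which will also appear.

\section{Full embeddings}

For a subgroup $C\leq\GL_n(\QQ)$, let $\nu(C)$ be the dimension of the unipotent radical of its Zariski closure. It does not change when $C$ is replaced by a subgroup of finite index. The next lemma and the terminology following it come from the theory of algebraic hulls, see \cite[Chapter~IV]{Rag72}.

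\begin{lemma}\label{lem:nu}
If $C\leq\GL_n(\QQ)$ is virtually polycyclic, then $\nu(C)\leq h(C)$.
\end{lemma}
\begin{proof}
Take a subnormal series of $C$ with finite or infinite cyclic factors, and pass to Zariski closures. Each finite factor yields a finite algebraic group. Each infinite cyclic factor yields an algebraic group with a dense cyclic subgroup, whose unipotent radical has dimension at most $1$.
\end{proof}

We say that $C$ is \textbf{full} if $\nu(C)=h(C)$.

\begin{lemma}\label{lem:full}
Every $\ZZ$-linear group $A$ has an embedding in some $\GL_n(\ZZ)$ for which all virtually soluble normal subgroups of $A$ are full.
\end{lemma}
\begin{proof}
Start from any embedding over $\ZZ$. Let $\bA$ be the Zariski closure of $A$, let $\bR$ be the soluble radical of $\bA^\circ$, and put $A_0=A\cap\bA^\circ$. Let $\pi$ be the projection of $\bA^\circ$ onto the torus $\bA^\circ/R_u(\bA)[\bA^\circ,\bA^\circ]$. The central torus of a connected reductive group has finite intersection with the derived subgroup. Therefore $R_u(\bA)$ has finite index in $\bR\cap\Ker\pi$.

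By (I1) and (P2), the abelian group $\pi(A_0)$ is finitely generated. Dividing by its torsion gives a homomorphism $\tau\colon A_0\to\ZZ^r$. Represent $\ZZ^r$ by translations in $\GL_{r+1}(\ZZ)$, add this representation of $A_0$ to the given one, and induce the sum to $A$. We claim that the resulting embedding has the required property.

Let $C$ be a virtually soluble normal subgroup of $A$. Then $D=C\cap\bR$ is polycyclic and has finite index in $C$. The induced representation, restricted to $A_0$, has the inducing one as a summand. By Lemma~\ref{lem:nu}, it is thus enough to show that the Zariski closure $\mathbf D$ of $\{(d,\tau(d))\mid d\in D\}$ in $\bR\times\mathbb G_a^r$ satisfies $\dim R_u(\mathbf D)\geq h(D)$.

Let $N=D\cap R_u(\bA)$. It is contained in $\Ker\tau$, and every element of $D\cap\Ker\tau$ has a positive power in $N$. Since periodic polycyclic groups are finite, we get
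$$h(D)=h(N)+\operatorname{rank}\tau(D).$$
The group $R_u(\mathbf D)$ projects onto the Zariski closure of $\tau(D)$ in $\mathbb G_a^r$, which has dimension $\operatorname{rank}\tau(D)$. The kernel of this projection contains the Zariski closure of $N$, which has dimension $h(N)$ by (P3). This proves the claim.
\end{proof}

The following consequence is not new; to our knowledge it is due to Wehrfritz (compare \cite{Weh94}).

\begin{corollary}\label{cor:quotient}
If $A$ is $\ZZ$-linear and $C$ is a virtually polycyclic normal subgroup, then $A/C$ is $\ZZ$-linear.
\end{corollary}
\begin{proof}
Embed $A$ as in Lemma~\ref{lem:full}, and let $\bA$ and $\bC$ be the Zariski closures of $A$ and $C$. The group $D=A\cap\bC$ is virtually soluble and normal in $A$, and has the same closure as $C$. Hence $h(D)=\nu(D)=\nu(C)=h(C)$, so that $D/C$ is finite. Applying (I1) to a faithful representation of $\bA/\bC$ shows that $A/D$ is $\ZZ$-linear. By (P2), the group $A/C$ is residually finite. It therefore embeds in the product of $A/D$ and a finite group.
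\end{proof}

\section{Extensions of standard modules}\label{sec:extension}

In this section we fix a group $A\leq\GL_n(\ZZ)$ and a normal subgroup $C$, with Zariski closures $\bA$ and $\bC$. We also fix a Levi decomposition $\bC=\bU\rtimes\bT$. Note that $\bU$ is normal in $\bA$.

For a finitely supported sequence $m=(m_0,m_1,\dots)$ of non-negative integers, consider the sum of standard $C$-modules
$$V(m)=\bigoplus_jP_j\otimes\QQ^{m_j}.$$
It is filtered by the subspaces $F_d=\bigoplus_j(P_d\cap P_j)\otimes\QQ^{m_j}$, and
\begin{equation}\label{eq:graded}
F_d/F_{d-1}=(P_d/P_{d-1})\otimes\QQ^{n_d},\qquad\text{where }n_d=\sum_{j\geq d}m_j .
\end{equation}
We call $m$ \textbf{admissible for $A$} if the action of $C$ on $V(m)$ extends to an integral representation of $A$ with the following property: for every $d$, the group $A$ preserves $F_d$, and acts on \eqref{eq:graded} by the tensor product of the conjugation action on $P_d/P_{d-1}$ with a representation $A\to\GL_{n_d}(\ZZ)$. A sum of admissible sequences is admissible.

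\begin{prop}\label{prop:extension}
For every $k\geq0$, there is an admissible sequence $m$ with $m_k=1$ and $m_j=0$ for all $j>k$.
\end{prop}
\begin{proof}
We shall realise $V(m)$ as a space of regular functions on $Y=\bA/\bT$.

Put $\bS=\bA/\bC$, and write $\bar a\in\bS$ for the image of $a\in\bA$. Let $\bN$ be the normaliser of $\bT$ in $\bA$. The conjugacy of Levi complements gives $\bA=\bU\bN$. Hence $\bN/\bT\to\bS$ is surjective, with kernel isomorphic to the unipotent group $\bN\cap\bU$. By \S\ref{ss:alg}, it has a section
$$\sigma\colon\bS\to\bN/\bT\subseteq Y.$$
Left multiplication makes $Y\to\bS$ a principal $\bU$-bundle. So $(u,s)\mapsto u\sigma(s)$ is an isomorphism of varieties $\bU\times\bS\to Y$. Define a morphism $\kappa\colon\bA\times\bS\to\bU$ by $a\sigma(s)=\kappa(a,s)\sigma(\bar as)$. In these coordinates, $\bA$ acts on $Y$ by
\begin{equation}\label{eq:action}
a\cdot(u,s)=\big(aua^{-1}\kappa(a,s),\ \bar as\big).
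\end{equation}
The group $\bT$ fixes every point of $\bN/\bT$. For $v\in\bU$ and $t\in\bT$, we therefore have
\begin{equation}\label{eq:Caction}
(vt)\cdot(u,s)=(v\,tut^{-1},\ s).
\end{equation}
In other words, $\bC$ acts by \eqref{eq:affine} on the first coordinate and trivially on the second.

Choose a finite-dimensional subspace $W\subseteq\QQ[\bS]$ that contains $1$, is invariant under left translations, and satisfies $x_i\circ\kappa\in\QQ[\bA]\otimes W$ for each coordinate $x_i$ on $\bU$. Let $W^j$ be the span of the products of $j$ elements of $W$, so that $\QQ=W^0\subseteq W^1\subseteq\cdots$. A monomial of weighted degree at most $j$ has at most $j$ factors, whence
\begin{equation}\label{eq:kappa}
f\circ\kappa\in\QQ[\bA]\otimes W^j\qquad\text{for all }f\in P_j .
\end{equation}
Set
$$V=\sum_{d=0}^kP_d\otimes W^{k-d}\ \subseteq\ \QQ[\bU]\otimes\QQ[\bS]=\QQ[Y].$$

Let $f\in P_d$, $g\in W^{k-d}$ and $a\in A$. By \eqref{eq:coproduct}, \eqref{eq:action} and \eqref{eq:kappa}, the function
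\begin{equation}\label{eq:error}
(u,s)\ \mapsto\ (f\otimes g)\big(a\cdot(u,s)\big)-f(aua^{-1})\,g(\bar as)
\end{equation}
belongs to $\sum_{i\geq1}P_{d-i}\otimes W^{k-d+i}$. It follows that $V$ is invariant under $A$, and hence under $\bA$. By (I1), both $V$ and $W^k$ are integral representations of $A$.

Choose an $A$-invariant lattice in $W^k$, and a $\ZZ$-basis of it adapted to the flag $W^0\subseteq\dots\subseteq W^k$. With respect to this basis, $A$ acts on each $W^j$ by integer matrices. Let $W_j$ be the span of the basis vectors lying in $W^j\setminus W^{j-1}$, where $W^{-1}=0$. Then
$$V=\bigoplus_{j=0}^kP_j\otimes W_{k-j}.$$
By \eqref{eq:Caction}, this identifies the $C$-module $V$ with $V(m)$, where $m_j=\dim W_{k-j}$ for $j\leq k$ and $m_j=0$ for $j>k$. In particular $m_k=1$.

Finally, $F_d=V\cap(P_d\otimes\QQ[\bS])$, and $F_d/F_{d-1}=(P_d/P_{d-1})\otimes W^{k-d}$ for $d\leq k$. The function \eqref{eq:error} lies in $F_{d-1}$. Thus $A$ preserves the filtration and acts on its quotients in the required way.
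\end{proof}

\section{Linearity of amalgams}

\begin{prop}\label{prop:glue}
Let $A_1,\dots,A_\ell$ be $\ZZ$-linear groups with a common torsion-free polycyclic normal subgroup $C$, and let $G$ be their free product amalgamated over $C$. Then $G$ has an integral representation that is faithful on $C$.
\end{prop}
\begin{proof}
\emph{Step 1: the standard modules are the same for all factors.}
Embed each $A_i$ as in Lemma~\ref{lem:full}, and let $\bC_i$ be the corresponding Zariski closure of $C$. Let $\bC$ be the closure of the diagonal copy of $C$ in $\prod_i\bC_i$, and choose a Levi decomposition $\bC=\bU\rtimes\bT$. The projection $\bC\to\bC_i$ maps $\bU$ onto $R_u(\bC_i)$. The latter has dimension $h(C)$, while $\dim\bU\leq h(C)$ by Lemma~\ref{lem:nu}. Hence $\dim\bU=h(C)$, and $\bU\to R_u(\bC_i)$ is an isomorphism, which we use as an identification.

The image of $\bT$ is a Levi complement in $\bC_i$. With this choice, the action \eqref{eq:affine} of $C$ on $\bU$ does not depend on $i$. Neither do the filtered $C$-modules $V(m)$. The conjugation actions of the $A_i$ on $\bU$ also agree on $C$, and so define an action of $G$ on $\fu$.

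\emph{Step 2: the action of $G$ on $\fu$ is integral.}
Let $C_0$ be a characteristic finite index subgroup of $C$ contained in $\bC^\circ$. It is dense in the connected soluble group $\bC^\circ$. So $[C_0,C_0]$ is dense in $\bU'=[\bC^\circ,\bC^\circ]$, which is a subgroup of $\bU$. The logarithms of unipotent integer matrices of a given size have bounded denominators. Hence $\log[C_0,C_0]$ generates a lattice in the Lie algebra $\fu'$ of $\bU'$.

The commutative group $\bC^\circ/\bU'$ projects canonically onto its unipotent part $\bU/\bU'$. The image of $C_0$ under this projection is finitely generated and dense, so it is a lattice in $\fu/\fu'$.

The same constructions, carried out in $\bC_i$, yield the same subspace $\fu'$ and the same two lattices. These are therefore invariant under every $A_i$. By (I1) and Lemma~\ref{lem:lattice}, the group $G$ preserves a lattice in $\fu$. Consequently, for the conjugation action, it preserves a lattice $L_d$ in each $P_d/P_{d-1}$.

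\emph{Step 3: matching the multiplicities.}
Fix $k$ so large that $P_k$ contains all the coordinates on $\bU$. By Proposition~\ref{prop:extension}, for each $i$ and $j$ there is a sequence $e^{i,j}$, admissible for $A_i$, whose last non-zero entry is a $1$ in position $j$.

Start with $m^i=e^{i,k}$ for $i=1,\dots,\ell$. These sequences agree in all positions $\geq k$. If they agree in all positions $>j$, let $\mu$ be the largest of their $j$th entries, and replace each $m^i$ by
$$m^i+(\mu-m^i_j)\,e^{i,j}.$$
The new sequences are admissible for the respective $A_i$, and agree in all positions $\geq j$. After doing this for $j=k-1,\dots,0$, we obtain a single sequence $m$, with $m_k=1$, that is admissible for every $A_i$.

The corresponding representations of the $A_i$ on $V(m)$ agree on $C$, and so define a representation of $G$. It preserves the filtration $(F_d)$, as well as the lattice $L_d\otimes\ZZ^{n_d}$ in $F_d/F_{d-1}$. By Lemma~\ref{lem:lattice}, it is integral.

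\emph{Step 4: faithfulness on $C$.}
Let $E$ be the kernel of the action of $C$ on $V(m)$. Since $P_k$ is a summand of $V(m)$, the group $E$ acts trivially on $\bC/\bT$. Its Zariski closure $\mathbf E$ is thus a normal subgroup of $\bC$ contained in $\bT$. The unipotent radical of $\bC/\mathbf E$ then has dimension $\dim\bU=h(C)$, and $\bC/\mathbf E$ has a dense subgroup that is a quotient of $C/E$. Lemma~\ref{lem:nu} gives $h(C)\leq h(C/E)$. So $E$ is finite, and it is trivial because $C$ is torsion-free.
\end{proof}

\begin{theorem}\label{thm:graph}
Let $G$ be the fundamental group of a finite graph of groups with $\ZZ$-linear vertex groups. Suppose that $G$ has a virtually polycyclic normal subgroup $K$ that is contained with finite index in every edge group. Then $G$ is $\ZZ$-linear.
\end{theorem}
\begin{proof}
We may assume that the graph has an edge. Let $C$ be a characteristic torsion-free polycyclic subgroup of finite index in $K$. Then $G/C$ is the fundamental group of a finite graph of groups with finite edge groups. Its vertex groups are $\ZZ$-linear by Corollary~\ref{cor:quotient}, and hence residually finite.

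Map each vertex group of $G/C$ onto a finite group in which the incident edge groups inject. This maps $G/C$ onto the fundamental group of a finite graph of finite groups, which is virtually free \cite[II.2.6]{Ser80}. Let $G_0/C$ be the preimage of a free normal subgroup of finite index. It acts on the Bass--Serre tree with trivial edge stabilisers and finitely many orbits of edges. Therefore
$$G_0/C=(A_1/C)*\dots*(A_\ell/C),$$
where each $A_i$ is either conjugate into a vertex group of $G$, or is an extension of $C$ with infinite cyclic quotient. In both cases $A_i$ is $\ZZ$-linear, by hypothesis or by (P1). Moreover, $G_0$ is the free product of the $A_i$ amalgamated over $C$.

By Corollary~\ref{cor:quotient} and (I2), the group $G_0$ has an integral representation with kernel $C$. By Proposition~\ref{prop:glue}, it has another one that is faithful on $C$. Their sum is faithful. As $G_0$ has finite index in $G$, the theorem follows.
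\end{proof}

Theorem~\ref{thm:main} is the case of a single edge with distinct endpoints. Together with (P1), it implies Corollary~\ref{cor:Allenby}.

\section{Characterisation of the linear amalgams of nilpotent groups}\label{sec:nilpotent}

\subsection{An obstruction from the trace form}

Let $A$ be a finitely generated nilpotent group. We write $\fa$ for the rational Mal'cev Lie algebra of $A$ modulo its torsion subgroup. A subgroup $C\leq A$ determines a subalgebra $\fc\subseteq\fa$. The elements of $A$ with a positive power in $C$ form the \textbf{isolator} of $C$, which contains $C$ with finite index. The isolator is normal in $A$ if and only if $\fc$ is an ideal of $\fa$.

\begin{prop}\label{prop:obstruction}
Let $G\leq\GL_n(\mathbb K)$ for some field $\mathbb K$, and let $C\leq A\leq G$ with $A$ finitely generated nilpotent. Suppose that $\fc$ is not an ideal of $\fa$. Then there is an element $z\in A$, with no positive power in $C$, whose conjugates under the normaliser $N_G(C)$ generate a nilpotent group.
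\end{prop}
\begin{proof}
We may assume that $\mathbb K$ is algebraically closed. Choose a torsion-free subgroup $A_0$ of finite index in $A$ with connected Zariski closure. Being connected and nilpotent, this closure is the direct product of a torus and a unipotent group. Thus $[A_0,A_0]$ consists of unipotent matrices, and taking unipotent parts is a homomorphism $a\mapsto a_u$ on $A_0$.

In positive characteristic, unipotent matrices have finite order. Then $A_0$ and $\fa$ would be abelian, contrary to our hypothesis. So $\mathbb K$ has characteristic zero. By the Mal'cev correspondence, there is a homomorphism of $\QQ$-Lie algebras $\varphi\colon\fa\to\mathfrak{gl}_n(\mathbb K)$ with
$$\varphi(\log a)=\log a_u\qquad(a\in A_0).$$
In a suitable basis, $\varphi(\fa)$ consists of strictly upper triangular matrices.

The Lie algebra $\fc$ acts nilpotently and non-trivially on $M_0=\fa/\fc$. Put $M_{i+1}=[\fc,M_i]$, and consider the last non-zero term $M_i$, for which $i\geq1$. It is spanned by classes of brackets. So there are $c\in\fc$ and $x\in\fa$ such that $w=[c,x]$ satisfies
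$$w\notin\fc\qquad\text{and}\qquad[w,\fc]\subseteq\fc .$$
For some integer $q\geq1$, the element $z=\exp(qw)$ belongs to $[A_0,A_0]$. It has no positive power in $C$, and as a matrix it equals $\exp(q\varphi(w))$.

Let $\fm$ be the $\mathbb K$-span of $\varphi(\fc)$. This is also the span of the matrices $\log g_u$ with $g\in C$, so it is normalised by $N_G(C)$. The same then holds for the Lie algebras
$$\fn=\{y\in\mathfrak{gl}_n(\mathbb K)\mid[y,\fm]\subseteq\fm\}\quad\text{and}\quad
\fr=\{y\in\fn\mid\tr(yy')=0\text{ for all }y'\in\fn\}.$$
The trace form vanishes on $\fr$, so $\fr$ is soluble by Cartan's criterion.

We have $\varphi(w)\in\fn$. For every $y\in\fn$, moreover,
$$\tr\big(\varphi(w)\,y\big)=\tr\big(\varphi(x)\,[y,\varphi(c)]\big)=0,$$
because $\varphi(x)$ and $[y,\varphi(c)]\in\fm$ are both strictly upper triangular. Hence $\varphi(w)\in\fr$. The conjugates of $z$ under $N_G(C)$ are therefore exponentials of nilpotent matrices in $\fr$. By Lie's theorem they are simultaneously unitriangular in some basis, and so generate a nilpotent group.
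\end{proof}

\subsection{Soluble normal subgroups}

We include a proof of the following well-known fact.

\begin{lemma}\label{lem:tree}
Let $G=A*_CB$ with $[A:C]\geq3$ and $[B:C]\geq2$. Then every soluble normal subgroup $K$ of $G$ is contained in $C$.
\end{lemma}
\begin{proof}
Let $X$ be the Bass--Serre tree. If $K$ fixes a vertex, its fixed subtree is $G$-invariant. That subtree is then all of $X$, and $K\leq C$.

Suppose that $K$ fixes no vertex. Having no non-abelian free subgroup, it has an orbit of size at most $2$ on the ends of $X$ \cite{PV91}. Let $\Omega$ be the union of all such orbits. A finite $K$-invariant set of at least three ends would give a finite invariant set of vertices, namely the medians of its triples, and hence a fixed vertex. So $1\leq|\Omega|\leq2$. Since $K$ is normal, $\Omega$ is invariant under $A$. But $A$ fixes a vertex of degree at least $3$ and is transitive on the edges at that vertex, so each of its orbits on the ends has at least three elements. This is a contradiction.
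\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nilpotent}]
Theorem~\ref{thm:main} and (P1) show that (iii) implies (ii), and (ii) clearly implies (i).

Assume that $G=A*_CB$ is linear. Since $B$ is nilpotent and $C\neq B$, some element $b\in B\setminus C$ normalises $C$. If $z\in A$ has no positive power in $C$, then $z$ and $bzb^{-1}$ generate a free group of rank $2$, by the normal form theorem for amalgams. In view of Proposition~\ref{prop:obstruction}, the isolator of $C$ in $A$ must be normal in $A$. In particular $A$ commensurates $C$. By symmetry so does $B$, and hence so does $G$.

It follows that $G$ normalises the identity component $\bC^\circ$ of the Zariski closure of $C$. Thus $K=G\cap\bC^\circ$ is a nilpotent normal subgroup of $G$, and $K\cap C$ has finite index in $C$. If $C$ has index at least $3$ in one of the factors, then $K\leq C$ by Lemma~\ref{lem:tree}, and (iii) holds. Otherwise $C$ has index $2$ in both factors, and is itself normal.
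\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:retract}]
If $C$ is central in both factors, then Theorem~\ref{thm:main} applies. Conversely, suppose that $A*_CB$ is linear, and let $r\colon A\to C$ be a retraction. If $a^q\in C$ with $q\geq1$, then $a^q=r(a)^q$, and so $a=r(a)$ by the uniqueness of roots in $A$. Hence $C$ is the isolator of each of its finite index subgroups. By Theorem~\ref{thm:nilpotent}, it is normal in $A$. Then $A=\Ker(r)\times C$, and the abelian group $C$ is central in $A$. The same argument applies to $B$.
\end{proof}

\begin{example}
The non-linearity theorem for doubles of lattices in \cite[Theorem~1.1]{DT26} excludes the groups $\mathrm U(n,1)$. Theorem~\ref{thm:nilpotent} provides non-linear doubles there as well. Let $\Gamma=\mathrm U(2,1)\cap\GL_3(\ZZ[i])$ and $\Lambda=\Gamma\cap\GL_3(\ZZ)$. The unipotent elements of $\Gamma$ that fix the isotropic vector $(1,0,1)$ form a discrete cocompact subgroup $A$ of the real Heisenberg group, and $C=A\cap\Lambda$ is infinite cyclic. Its generator $c$ satisfies $(c-1)^2\neq0$, and so is not central in $A$. Thus $\fc$ is not an ideal of $\fa$, and $A*_CA$ is not linear. Since $A*_CA$ embeds in $\Gamma*_\Lambda\Gamma$, the latter is not linear either.
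\end{example}

\begin{thebibliography}{DGK24}

\bibitem[Bau63]{Bau63} G.~Baumslag, \emph{On the residual finiteness of generalised free products of nilpotent groups}, Trans. Amer. Math. Soc. \textbf{106} (1963), 193--209.

\bibitem[Bor69]{Bor69} A.~Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, Paris, 1969.

\bibitem[CM24]{CM24} P.-E.~Caprace and T.~Marquis, \emph{Amalgams of rational unipotent groups and residual nilpotence}, arXiv preprint, 2024.

\bibitem[DGK24]{DGK24} J.~Danciger, F.~Gu\'eritaud and F.~Kassel, \emph{Combination theorems in convex projective geometry}, arXiv preprint, 2024.

\bibitem[DS05]{DS05} C.~Dru\c{t}u and M.~Sapir, \emph{Non-linear residually finite groups}, J. Algebra \textbf{284} (2005), 174--178.

\bibitem[DT26]{DT26} S.~Douba and K.~Tsouvalas, \emph{Matrix entries, unipotents, and linearity of amalgams}, arXiv:2603.23969.

\bibitem[FP92]{FP92} E.~Formanek and C.~Procesi, \emph{The automorphism group of a free group is not linear}, J. Algebra \textbf{149} (1992), 494--499.

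\bibitem[HM57]{HM57} G.~Hochschild and G.~D.~Mostow, \emph{Extensions of representations of Lie groups and Lie algebras, I}, Amer. J. Math. \textbf{79} (1957), 924--942.

\bibitem[Kou]{Kou} E.~I.~Khukhro and V.~D.~Mazurov (eds.), \emph{Unsolved problems in group theory. The Kourovka Notebook}, arXiv:1401.0300.

\bibitem[Mos56]{Mos56} G.~D.~Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J. Math. \textbf{78} (1956), 200--221.

\bibitem[Nis40]{Nis40} V.~L.~Nisnevich, \emph{\"Uber Gruppen, die durch Matrizen \"uber einem kommutativen Feld isomorph darstellbar sind}, Mat. Sbornik \textbf{8} (1940), 395--403.

\bibitem[PV91]{PV91} I.~Pays and A.~Valette, \emph{Sous-groupes libres dans les groupes d'automorphismes d'arbres}, Enseign. Math. \textbf{37} (1991), 151--174.

\bibitem[Rag72]{Rag72} M.~S.~Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem[Seg83]{Seg83} D.~Segal, \emph{Polycyclic groups}, Cambridge Tracts in Mathematics 82, Cambridge University Press, 1983.

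\bibitem[Ser80]{Ser80} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem[Sha79]{Sha79} P.~B.~Shalen, \emph{Linear representations of certain amalgamated products}, J. Pure Appl. Algebra \textbf{15} (1979), 187--197.

\bibitem[Tsi25]{Tsi25} D.~Tsipa, \emph{On the linearity of fundamental groups of certain graphs of groups}, arXiv:2506.09213.

\bibitem[Weh73]{Weh73} B.~A.~F.~Wehrfritz, \emph{Generalized free products of linear groups}, Proc. London Math. Soc. (3) \textbf{27} (1973), 402--424.

\bibitem[Weh94]{Weh94} B.~A.~F.~Wehrfritz, \emph{Two remarks on polycyclic groups}, Bull. London Math. Soc. \textbf{26} (1994), 543--548.

\end{thebibliography}

\end{document}
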